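# Counter-Free and Star-Free Characterizations of FO-definable Languages of Higher-Dimensional Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-dimensional automata (HDA) accept downward-closed languages of pomsets. Erlich, Ledent and Ziemiański showed that a pomset language of bounded dimension is first-order definable exactly when an aperiodic category recognizes it. They conjectured that every such language, if downward-closed, is accepted by a counter-free HDA. We prove this conjecture. More generally, every regular language is accepted by a canonical HDA whose transition groups lie in the variety generated by the syntactic groups of the language. We show that the Myhill-Nerode HDA lacks this property, and that the conjecture fails for the stricter of the two standard notions of counter-freeness. We also characterize first-order definability by star-free expressions, and prove that deciding it for a given HDA is PSPACE-complete.

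## 1 Introduction

By theorems of Schützenberger [15], McNaughton and Papert [13] and Kamp [12], five formalisms describe the same languages of finite words:

1. first-order (FO) logic,
2. linear temporal logic,
3. aperiodic monoids,
4. star-free expressions,
5. counter-free automata.

This paper concerns the corresponding picture for *higher-dimensional automata* (HDA) [14], whose executions are partially ordered multisets, or *pomsets* [10]. HDA have a Myhill-Nerode theorem [11] and a characterization in monadic second-order logic [1]. Clement, Erlich and Ledent [5] established the pomset version of (1) ⇔ (2).

The work closest to ours is by Erlich, Ledent and Ziemiański [9], who obtained (1) ⇔ (3) with categories in place of monoids. They also defined counter-free HDA and proved (5) ⇒ (3). They conjectured the converse for downward-closed languages, and asked for a counterpart of (4).

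**Counters forced by faces.** For words, (3) ⇒ (5) is witnessed by the minimal deterministic automaton. HDA cannot always be determinized [11], unless faces are allowed to be missing [3]. A square in which $a$ and $b$ run concurrently comes with four boundary edges, and the edges contributed by different squares may form a cycle that counts, even when the language does not.

We do not try to remove these cycles. We add every cell that is consistent with the inclusions between quotients of the language, and show that the sets of reachable cells then stop oscillating.

**Contributions.** Our main result extends the equivalence (1) ⇔ (2) below, which is the theorem of [9].

**Theorem 1.** *For a language $L$ of pomsets of dimension at most $k$, the following are equivalent:*

1. *$L$ is FO-definable;*
2. *$L$ is recognized by an aperiodic category;*
3. *$L$ is star-free.*

*If $L$ is downward-closed, they are also equivalent to:*

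4. *$L$ is accepted by a counter-free HDA.*

In Section 3 we construct the *saturated HDA* of a language. Describing a cell by a family of quotients is an idea of Fahrenberg and Ziemiański [11]. Saturating a word automaton along inclusions of quotients is due to Denis, Lemay and Terlutte [6]. The possibility of eliminating counters by adding cells is raised in the conclusion of [9]. Our main technical step is a switching lemma, which changes the source of a path while keeping its label and its target.

In Section 4 we prove the conjecture, with explicit bounds (Theorem 15), and extend it to every variety of finite groups (Theorem 17). We then give two counterexamples. The Myhill-Nerode HDA of an FO-definable language need not be counter-free, which answers a question of [9]. Moreover, the two notions of counter-freeness of Diekert and Gastin [7], equally expressive on words, differ in dimension two.

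Section 5 treats star-free expressions (Theorem 21) and the complexity of FO-definability (Theorem 22). These two results are obtained by transferring classical arguments from words.

## 2 Preliminaries

We fix a finite alphabet $\Sigma$ and a dimension bound $k$. Morphisms and relations are composed from left to right.

### 2.1 Pomset languages

A *conclist* is a finite, totally ordered, $\Sigma$-labeled set. Isomorphic conclists are identified along their unique isomorphism.

**Definition 2 (Pomset).** A *pomset* is a finite set $P$ of $\Sigma$-labeled events, equipped with:

- a strict interval order $<$, called *precedence*;
- an acyclic *event order* $\dashrightarrow$, which relates two distinct events exactly when they are $<$-incomparable, or *concurrent*;
- a *source* $S_P$ consisting of $<$-minimal events, and a *target* $T_P$ consisting of $<$-maximal events.

Pomsets are taken up to isomorphism. An event outside $S_P\cup T_P$ is called *inner*.

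The event order makes $S_P$ and $T_P$ into conclists. When $T_P=S_Q$, the *gluing* $PQ$ is the union of $P$ and $Q$ along this conclist, in which additionally every event of $P-T_P$ precedes every event of $Q-S_Q$. Its source is $S_P$ and its target is $T_Q$.

The *dimension* of a pomset is the largest size of a $<$-antichain. Pomsets of dimension at most $k$ are the morphisms of a category $\mathsf P=\mathrm{iiPoms}_{\le k}$, whose objects are the conclists of size at most $k$. A *language* is a set of morphisms of $\mathsf P$. We write $[a\|b]$ for the pomset with two concurrent events $a\dashrightarrow b$ and empty interfaces.

For $B\subseteq U$, the *starter* ${}_B{\uparrow}U\in\mathsf P(U-B,U)$ and the *terminator* $U{\downarrow}_B\in\mathsf P(U,U-B)$ have event set $U$ and empty precedence. Both equal $\mathrm{id}_U$ when $B=\emptyset$. Every non-identity pomset has a unique *sparse decomposition*, that is, a factorization in which non-identity starters and terminators alternate [11, Proposition 3.5].

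We write $P\sqsubseteq Q$, and say that $P$ *refines* $Q$, if some bijection $P\to Q$ preserves labels, interfaces and event order, and reflects precedence. Gluing is monotone for $\sqsubseteq$ in both arguments [10]. A language is *downward-closed* if it contains all refinements of its elements.

The pomset $P-A$ is obtained by deleting the events of $A$ from $P$ and from its interfaces. We need two identities of a kind used in [11], here allowing $A$ to meet the source.

**Lemma 3.**

(a) *If $T_P=S_Q$ and $A\subseteq T_Q$, then $(PQ)-A=(P-(A\cap S_Q))\,(Q-A)$.*

(b) *If $B\subseteq T_P$, then $(P-B)\,({}_B{\uparrow}T_P)\sqsubseteq({}_{B\cap S_P}{\uparrow}S_P)\,P$.*

*Proof.* (a) Both sides have the same events, interfaces and event order. On both sides, precedence consists of the pairs inherited from $P$ and $Q$, together with $(P-T_P)\times(Q-S_Q-A)$.

(b) Both sides have the events of $P$, source $S_P-B$ and target $T_P$. The right side carries the two orders of $P$. Precedence on the left consists of that of $P-B$ together with $(P-T_P)\times B$. This contains $<_P$, because events of $T_P$ are maximal in $P$. Two events concurrent on the left lie together in $P-B$ or in $T_P$, so their event order is that of $P$. ∎

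### 2.2 Higher-dimensional automata

**Definition 4 (HDA).** An *HDA* $X$ consists of a finite set $X[U]$ of *cells* for each object $U$ of $\mathsf P$, sets of *initial* and *accepting* cells, and *face maps* $\delta^0_B,\delta^1_B:X[U]\to X[U-B]$ for $B\subseteq U$. For disjoint $B,C$ and $\nu\in\{0,1\}$, we require
$$\delta^\nu_\emptyset=\mathrm{id},\qquad \delta^\nu_B\delta^\nu_C=\delta^\nu_{B\cup C},\qquad \delta^0_B\delta^1_C=\delta^1_C\delta^0_B .$$

For $x\in X[U]$ and $B\subseteq U$, there is a *step* from $\delta^0_B(x)$ to $x$ labeled ${}_B{\uparrow}U$, and a step from $x$ to $\delta^1_B(x)$ labeled $U{\downarrow}_B$. A *path* is a sequence of consecutive steps, and its label is the gluing of their labels. A path with no steps is labeled by an identity.

The language accepted by $X$ consists of the labels of paths from initial to accepting cells. Such languages are called *regular*. They are downward-closed [10].

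Let $d(x,P)$ be the set of targets of paths from $x$ labeled $P$. A path labeled by a starter or a terminator can be merged into one step. We also use the path division property [11, Lemma 4.13]:
$$d(x,PQ)=\bigcup_{y\in d(x,P)}d(y,Q).\tag{1}$$
Thus $\tau(P)=\{(x,y)\mid y\in d(x,P)\}$ defines a functor from $\mathsf P$ onto a finite category $\mathrm{Tr}(X)$ with the same objects. We call it the *transition category* of $X$.

**Definition 5 ([9]).** A finite category is *aperiodic*, with *index* $n$, if $z^{n+1}=z^n$ for all its endomorphisms $z$. An HDA $X$ is *counter-free*, with index $n$, if $d(x,P^{n+1})=d(x,P^n)$ for all $U$, all $x\in X[U]$ and all $P\in\mathsf P(U,U)$.

The second condition says that $\mathrm{Tr}(X)$ is aperiodic with index $n$. Any number larger than an index is again an index.

### 2.3 First-order logic and recognizability

FO formulas quantify over events. They use $<$, $\dashrightarrow$, and unary predicates for the labels, the source and the target. Equality is definable from the two orders.

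A finite category $\mathcal D$ *recognizes* $L$ if $L=\Phi^{-1}(J)$ for some functor $\Phi:\mathsf P\to\mathcal D$ and set of morphisms $J$. For instance, $\mathrm{Tr}(X)$ recognizes the language of $X$.

**Theorem 6 ([9]).** *A language $L\subseteq\mathsf P$ is FO-definable if and only if it is recognized by an aperiodic category.*

The *syntactic category* $\mathrm{Syn}(L)$ is the quotient of $\mathsf P$ that identifies $P,P'\in\mathsf P(U,V)$ when $QPR\in L\Leftrightarrow QP'R\in L$ for all $Q,R$. The class of $P$ is written $[P]$. When $\mathrm{Syn}(L)$ is finite, it recognizes $L$.

**Lemma 7.** *If a finite category $\mathcal D$ recognizes $L$ through $\Phi$, then $\mathrm{Syn}(L)$ is finite, and each monoid $\mathrm{Syn}(L)(U,U)$ is a quotient of a submonoid of $\mathcal D(\Phi U,\Phi U)$. In particular, if $\mathcal D$ is aperiodic with index $n$, so is $\mathrm{Syn}(L)$.*

*Proof.* For $P,P'\in\mathsf P(U,V)$, the equality $\Phi(P)=\Phi(P')$ implies $[P]=[P']$. ∎

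## 3 The saturated HDA of a language

In this section, $L\subseteq\mathsf P$ is downward-closed and $\mathrm{Syn}(L)$ is finite. We build an HDA $\mathrm{Sat}(L)$ accepting $L$, and then study its paths.

### 3.1 Cells and face maps

For a language $m$, write
$$m\cdot P=\{R\in\mathsf P\mid S_R=T_P,\ PR\in m\}.$$
Let $\mathbf 1_U$ be the set of all pomsets in $\mathsf P$ with source $U$, and put
$$M(U)=\{L\cdot Q\mid T_Q=U\}\cup\{\mathbf 1_U\}.$$
This set is finite. If $m\in M(U)$ and $P\in\mathsf P(U,V)$, then $m\cdot P$ belongs to $M(V)$ and depends only on $m$ and $[P]$. We have $(m\cdot P)\cdot Q=m\cdot PQ$, and $m\cdot P$ is monotone in $m$.

Since gluing is monotone, every $m\in M(U)$ is downward-closed, and
$$P\sqsubseteq Q\quad\Longrightarrow\quad m\cdot Q\subseteq m\cdot P.\tag{2}$$

A cell will record, for each set $A$ of its active events, the continuations permitted if the events of $A$ had not been started.

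**Definition 8.** A *compatible family* of type $U$ is a tuple $x=(x_A)_{A\subseteq U}$, with $x_A\in M(U-A)$, such that
$$x_A\subseteq x_{A\cup B}\cdot{}_B{\uparrow}(U-A)\qquad\text{for all disjoint }A,B\subseteq U.\tag{3}$$
We write $x\le y$ if $x_A\subseteq y_A$ for all $A$. For $P\in\mathsf P(U,V)$, we define
$$(x\odot P)_A=x_{A\cap S_P}\cdot(P-A)\qquad(A\subseteq T_P).\tag{4}$$

The intersection in (4) is taken among the events of $P$. Thus $A\cap S_P$ consists of the source events that are still active at the end and belong to $A$.

**Lemma 9.** *The family $x\odot P$ is compatible and is monotone in $x$. Moreover, $x\odot\mathrm{id}_U=x$ and $(x\odot P)\odot Q=x\odot PQ$.*

*Proof.* Let $A,B\subseteq T_P$ be disjoint, and put $A'=A\cap S_P$ and $B'=B\cap S_P$. Then
$$\begin{aligned}
(x\odot P)_A&=x_{A'}\cdot(P-A)\\
&\subseteq x_{A'\cup B'}\cdot{}_{B'}{\uparrow}(S_P-A')\cdot(P-A)\\
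&\subseteq x_{A'\cup B'}\cdot(P-A-B)\cdot{}_B{\uparrow}(T_P-A)\\
&=(x\odot P)_{A\cup B}\cdot{}_B{\uparrow}(T_P-A).
\end{aligned}$$
The first inclusion comes from (3). The second comes from (2) and Lemma 3(b) applied to $P-A$.

Monotonicity and the identity law are immediate. For $A\subseteq T_Q$, we have
$$((x\odot P)\odot Q)_A=x_{A\cap S_Q\cap S_P}\cdot(P-(A\cap S_Q))\cdot(Q-A).$$
In $PQ$, every event common to $P$ and $Q$ lies in $S_Q$, so $A\cap S_Q\cap S_P=A\cap S_{PQ}$. By Lemma 3(a), the right side is therefore $(x\odot PQ)_A$. ∎

**Definition 10 (Saturated HDA).** The cells of $\mathrm{Sat}(L)$ of type $U$ are all compatible families of type $U$. For $B\subseteq U$ and $A\subseteq U-B$, set
$$(\delta^0_Bx)_A=x_{A\cup B},\qquad(\delta^1_Bx)_A=x_A\cdot(U-A){\downarrow}_B.$$
A cell $x$ of type $U$ is accepting if $\mathrm{id}_U\in x_\emptyset$. For each $U$ that is the source of a pomset of $L$, there is one initial cell $\iota^U$, given by
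$$\iota^U_\emptyset=L\cdot\mathrm{id}_U,\qquad \iota^U_A=\mathbf 1_{U-A}\quad\text{for }A\ne\emptyset.$$

Let us check that this is an HDA. The conditions (3) for $\delta^0_Bx$ are among those for $x$. The family $\delta^1_Bx$ equals $x\odot U{\downarrow}_B$, so it is compatible by Lemma 9. For $\iota^U$, condition (3) is trivial when $B=\emptyset$, and otherwise its right side is $\mathbf 1_{U-A}$.

The first two identities of Definition 4 follow directly from the formulas. For the third, both composites send $x$ to the family with components $x_{A\cup B}\cdot(U-A-B){\downarrow}_C$.

### 3.2 The accepted language

The saturated HDA is nondeterministic, but there is always a greatest cell reachable with a given label.

**Lemma 11.** *In $\mathrm{Sat}(L)$, the cell $x\odot P$ belongs to $d(x,P)$, and every $y\in d(x,P)$ satisfies $y\le x\odot P$.*

*Proof.* By (1) and Lemma 9, it suffices to consider terminators and starters. For a terminator $P$, we have $d(x,P)=\{x\odot P\}$.

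Let $P={}_B{\uparrow}U$. Then
$$(x\odot P)_A=x_{A-B}\cdot{}_{B-A}{\uparrow}(U-A).$$
When $A\supseteq B$, this is $x_{A-B}$. Hence $\delta^0_B(x\odot P)=x$. If $y$ is any cell with $\delta^0_By=x$, then $y_{A\cup B}=x_{A-B}$, so (3) gives
$$y_A\subseteq y_{A\cup B}\cdot{}_{B-A}{\uparrow}(U-A)=(x\odot P)_A.\qquad∎$$

**Proposition 12.** *The HDA $\mathrm{Sat}(L)$ accepts $L$.*

*Proof.* The accepting cells form an upward-closed set. By Lemma 11, a pomset $P\in\mathsf P(U,V)$ is accepted from $\iota^U$ exactly when $\iota^U\odot P$ is accepting. Since $(\iota^U\odot P)_\emptyset=L\cdot P$, this means $\mathrm{id}_V\in L\cdot P$, that is, $P\in L$. ∎

### 3.3 Switching the source of a path

Counter-freeness concerns the whole set $d(x,P)$, so knowing its greatest element is not enough. The next lemma shows that a single inner event lets a path from a larger cell join any given path from a smaller one.

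**Lemma 13 (Switching).** *Let $R$ be a pomset with an inner event. Let $x,x'$ be cells of type $S_R$ such that $x_A\subseteq x'_A$ for all $A\subseteq S_R\cap T_R$. Then $d(x,R)\subseteq d(x',R)$.*

*Proof.* Consider a path $x=y^0,y^1,\dots,y^r$ with step labels $R_1,\dots,R_r$, where $R=R_1\cdots R_r$. Regard the type $U_i$ of $y^i$ as a set of events of $R$. Put
$$z^i=x'\odot(R_1\cdots R_i).$$
By Lemmas 9 and 11, $x'=z^0,z^1,\dots,z^r$ is a path with the same step labels. We combine the two paths component by component.

Choose an inner event $e$, and let $R_j$ be the step that starts it, so $1\le j\le r$. Put
$$D=(S_R-T_R)\cup\{e\}.$$
Call a pair $(i,A)$, with $A\subseteq U_i$, *late* if $i\ge j$ and $A\cap D=\emptyset$. Define
$$w^i_A=\begin{cases}y^i_A&\text{if $(i,A)$ is late,}\\ z^i_A&\text{otherwise.}\end{cases}$$

*We have $w^i_A\subseteq z^i_A$ for all $i$ and $A$.* Only late pairs need checking. For these, $A\cap S_R\subseteq S_R\cap T_R$. Lemma 11 and the hypothesis give
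$$y^i_A\subseteq x_{A\cap S_R}\cdot((R_1\cdots R_i)-A)\subseteq x'_{A\cap S_R}\cdot((R_1\cdots R_i)-A)=z^i_A.$$

*Each $w^i$ is a cell.* Let $A,B\subseteq U_i$ be disjoint. If $(i,A\cup B)$ is late, then so is $(i,A)$, and (3) is inherited from $y^i$. Otherwise,
$$w^i_A\subseteq z^i_A\subseteq z^i_{A\cup B}\cdot{}_B{\uparrow}(U_i-A)=w^i_{A\cup B}\cdot{}_B{\uparrow}(U_i-A).$$

*The cells $w^i$ form a path with step labels $R_i$.* Suppose first that $R_i$ terminates a set $B$. For $A\subseteq U_i$, we need
$$w^i_A=w^{i-1}_A\cdot(U_{i-1}-A){\downarrow}_B.$$
Here $i\neq j$, so $(i,A)$ is late exactly when $(i-1,A)$ is. The equation is thus inherited from one of the two paths.

Suppose now that $R_i$ starts a set $B$. For $A\subseteq U_{i-1}$, we need
$$w^i_{A\cup B}=w^{i-1}_A.$$
If $i=j$, neither $(i,A\cup B)$ nor $(i-1,A)$ is late, because $e\in B$ and $i-1<j$. If $i\ne j$, then $B\cap D=\emptyset$, so either both pairs are late or neither is. Again the equation is inherited.

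Finally, no pair $(0,A)$ is late, so $w^0=x'$. Every pair $(r,A)$ is late, because $D\cap T_R=\emptyset$, so $w^r=y^r$. Hence $y^r\in d(x',R)$. ∎

**Corollary 14.** *Let $R$ have an inner event, let $Q,Q'\in\mathsf P(U,S_R)$, and let $x$ be a cell of type $U$. If $(x\odot Q)_A=(x\odot Q')_A$ for all $A\subseteq S_R\cap T_R$, then $d(x,QR)=d(x,Q'R)$.*

*Proof.* Let $y\in d(x,QR)$. By (1), $y\in d(z,R)$ for some $z\in d(x,Q)$. Lemma 11 gives $z_A\subseteq(x\odot Q)_A=(x\odot Q')_A$ for all $A\subseteq S_R\cap T_R$. By Lemma 13, $y\in d(x\odot Q',R)$. Since $x\odot Q'\in d(x,Q')$, we get $y\in d(x,Q'R)$. The other inclusion is symmetric. ∎

## 4 Aperiodic categories and counter-free HDA

We now prove the conjecture of [9] in the following quantitative form.

**Theorem 15.** *Let $L\subseteq\mathsf P$ be downward-closed and recognized by an aperiodic category with index $n$. Then $\mathrm{Sat}(L)$ accepts $L$ and is counter-free with index $n+k+1$. If $L$ has $N$ distinct quotients $L\cdot Q$, then $\mathrm{Sat}(L)$ has at most $(N+1)^{2^{|U|}}$ cells of type $U$.*

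Conversely, the language of a counter-free HDA $X$ is recognized by the aperiodic category $\mathrm{Tr}(X)$. So Theorem 15 gives (2) ⇔ (4) in Theorem 1. It also shows that the least index of $\mathrm{Sat}(L)$ exceeds that of any other HDA for $L$ by at most $k+1$. For fixed $\Sigma$ and $k$, the size of $\mathrm{Sat}(L)$ is polynomial in $N$.

### 4.1 From aperiodic categories to counter-free HDA

We must keep track of events that survive the iteration of a pomset. For $P\in\mathsf P(U,U)$, define a partial map $\theta_P$ on $U$ as follows: for each event of $S_P\cap T_P$, it sends the position of the event in the source to its position in the target. This map is strictly increasing for the event order, and $\theta_{PQ}=\theta_P\theta_Q$. Let $F_P\subseteq U$ be its set of fixed points.

**Lemma 16.** *Let $P\in\mathsf P(U,U)$.*

(a) *For $j>|U|$, the map $\theta_P^j$ is the partial identity on $F_P$.*

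(b) *If $P\ne\mathrm{id}_U$, then $P^{|U|+1}$ has an inner event.*

(c) *If $A\subseteq F_P$, then $P-A\in\mathsf P(U-A,U-A)$, and $(x\odot P^j)_A=x_A\cdot(P-A)^j$ for all $j\geq 0$ and all cells $x$ of type $U$.*

*Proof.* (a) The orbit of a point that is not fixed is strictly monotone for as long as it is defined. It therefore has at most $|U|$ terms.

(b) A pomset in $\mathsf P(U,U)$ with only $|U|$ events is the identity. So $P^j$ has $|U|+j(|P|-|U|)\ge|U|+j$ events. For $j=|U|+1$ this exceeds $2|U|$, whereas the two interfaces contain at most $2|U|$ events.

(c) The set $A$ names the same events in the source and in the target of $P$. Thus (4) reads $(x\odot P)_A=x_A\cdot(P-A)$, and we iterate using Lemma 9. ∎

*Proof of Theorem 15.* By Lemma 7, $\mathrm{Syn}(L)$ is finite and aperiodic with index $n$. Hence $\mathrm{Sat}(L)$ is defined, and it accepts $L$ by Proposition 12. The size bound follows from Definition 8.

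Let $x$ be a cell of type $U$ and let $P\in\mathsf P(U,U)$. We may assume $P\ne\mathrm{id}_U$. Put $R=P^{|U|+1}$. By Lemma 16, $R$ has an inner event and $S_R\cap T_R=F_P$. For $A\subseteq F_P$, the pomsets $(P-A)^{n+1}$ and $(P-A)^n$ have the same syntactic class, so
$$(x\odot P^{n+1})_A=x_A\cdot(P-A)^{n+1}=x_A\cdot(P-A)^n=(x\odot P^n)_A.$$
Corollary 14 yields $d(x,P^{n+|U|+2})=d(x,P^{n+|U|+1})$. Since $|U|\le k$, the claimed index follows from (1). ∎

### 4.2 Extension to varieties of groups

The same construction introduces no unnecessary counting for any regular language.

Let $\mathbf H$ be a *variety of finite groups*, that is, a nonempty class closed under subgroups, quotients and finite products. By a group *in* a semigroup we mean a subsemigroup that is a group. A finite category is an *$\mathbf H$-category* if every group in each of its endomorphism monoids belongs to $\mathbf H$.

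The trivial variety gives the aperiodic categories. Other choices of $\mathbf H$ include abelian groups, $p$-groups and solvable groups.

**Theorem 17.** *For a downward-closed language $L\subseteq\mathsf P$, the following are equivalent:*

1. *$L$ is accepted by an HDA whose transition category is an $\mathbf H$-category;*
2. *$L$ is recognized by an $\mathbf H$-category;*
3. *$\mathrm{Syn}(L)$ is an $\mathbf H$-category.*

*When they hold, $\mathrm{Sat}(L)$ witnesses the first condition.*

*Proof.* We use the standard lifting property [8]: if a morphism maps a finite semigroup onto a group $G$, then it maps some group in that semigroup onto $G$.

The implication (1) ⇒ (2) is immediate, and (2) ⇒ (3) follows from Lemma 7 and lifting.

(3) ⇒ (1). Let $G$ be a nontrivial group in $\mathrm{Tr}(\mathrm{Sat}(L))(U,U)$. The pairs $(\tau(P),\theta_P)$, for $P\in\mathsf P(U,U)$ with $\tau(P)\in G$, form a finite semigroup projecting onto $G$. Choose a group $G'$ in it that still projects onto $G$.

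By Lemma 16(a), the second projection of $G'$ is a group satisfying $\theta^{j+1}=\theta^j$ for large $j$. It is thus trivial, and its only element is the partial identity $\mathrm{id}_F$ on some $F\subseteq U$. Consequently, the semigroup
$$\mathcal S=\{P\in\mathsf P(U,U)\mid\tau(P)\in G,\ \theta_P=\mathrm{id}_F\}$$
satisfies $\tau(\mathcal S)=G$. As $G$ is nontrivial, $\mathcal S$ contains a non-identity pomset. By Lemma 16(b), it contains a pomset $R$ with an inner event. Note that $S_R\cap T_R=F$.

By Lemma 3(a), the map
$$\sigma:\mathcal S\to\prod_{A\subseteq F}\mathrm{Syn}(L)(U-A,U-A),\qquad \sigma(P)=([P-A])_{A\subseteq F},$$
is a semigroup morphism. Suppose $\sigma(P)=\sigma(Q)$. By Lemma 16(c), $(x\odot P)_A=(x\odot Q)_A$ for all cells $x$ of type $U$ and all $A\subseteq F$. Corollary 14 gives $\tau(P)\tau(R)=\tau(Q)\tau(R)$. Cancelling in $G$, we obtain $\tau(P)=\tau(Q)$.

Hence $G$ is a quotient of the finite semigroup $\sigma(\mathcal S)$. By lifting, it is a quotient of a group $G''$ in $\sigma(\mathcal S)$. Each coordinate projection of $G''$ is a group in an endomorphism monoid of $\mathrm{Syn}(L)$, so it lies in $\mathbf H$. Since $G''$ embeds in the product of its projections, $G''\in\mathbf H$, and therefore $G\in\mathbf H$. ∎

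### 4.3 A counter in the Myhill-Nerode HDA

Consider a language of pomsets with empty source. Its Myhill-Nerode HDA [11], in the form used in [9], has as cells the classes of pomsets with empty source. Two pomsets $P,Q$ are identified when $T_P=T_Q$ and $L\cdot(P-A)=L\cdot(Q-A)$ for all $A\subseteq T_P$. Lower faces delete events and upper faces terminate them. In our notation, this is the part of $\mathrm{Sat}(L)$ formed by the cells $\iota^\emptyset\odot P$.

It is asked in [9] whether this smaller HDA is already counter-free for aperiodic languages. The answer is negative.

**Proposition 18.** *There is a downward-closed FO-definable language of dimension two whose Myhill-Nerode HDA is not counter-free.*

*Proof.* Let $\Sigma=\{a_0,a_1,b\}$. Define the word languages
$$K=b^*(a_0+a_1),\qquad K_i=a_i+bK\quad(i=0,1),$$
and put
$$L=\bigcup_{i=0,1}\bigl(a_iK_i\ \cup\ [a_i\|b]\,K_{1-i}\ \cup\ b\,a_iK_{1-i}\bigr).$$
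The proper refinements of $[a_i\|b]$ are $a_ib$ and $ba_i$. Since $bK_{1-i}\subseteq K_i$, the language $L$ is downward-closed. It is a finite union of singletons and of languages $Q\,b^*a_j$ with $Q$ a fixed pomset, so it is FO-definable.

For a pomset $Q$ with empty interfaces, the definition of $L$ shows that:

- $L\cdot Q=K_i$ exactly when $Q$ is $a_i$, $[a_{1-i}\|b]$ or $b\,a_{1-i}$;
- $L\cdot Q=K$ exactly when $Q$ is one of these six pomsets followed by a nonempty power of $b$;
- every other $Q$ with exactly one event labeled in $\{a_0,a_1\}$ has $L\cdot Q=\emptyset$.

The $b$-edges of the Myhill-Nerode HDA go from $L\cdot Q$ to $L\cdot Q'$, where $Q'$ is obtained from $Q$ by adding a maximal event labeled $b$. We list the edges leaving $K_0$, $K_1$ and $K$.

If $Q=a_i$, then $Q'$ is $a_ib$, $[a_i\|b]$ or $[b\|a_i]$. This gives edges from $K_i$ to $K$, $K_{1-i}$ and $\emptyset$. Every other $Q$ with quotient $K_0$, $K_1$ or $K$ already contains a $b$. Then $Q'$ contains at least two, so its quotient is $K$ or $\emptyset$.

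By Lemma 11, every edge leaving $\emptyset$ returns to $\emptyset$. Therefore $K_0\in d(K_0,b^n)$ if and only if $n$ is even. ∎

### 4.4 Cycles that cannot be avoided

Definition 5 adapts the weaker of two conditions studied by Diekert and Gastin [7]. The stricter one translates as follows: an HDA is *strongly counter-free* if, for all $m\ge1$, $x\in d(x,P^m)$ implies $x\in d(x,P)$.

On words, both conditions characterize the FO-definable languages. For HDA, Theorem 1 cannot be strengthened in this way. The example builds on the observation from [9] that the words refining pomsets of $[a\|a]^*$ form the language $(aa)^*$.

**Proposition 19.** *There is a downward-closed FO-definable language of dimension two, over one letter, that no strongly counter-free HDA accepts.*

*Proof.* Let $C=[a\|a]$. The pomsets $a$ and $C$ generate a free monoid. Let $L$ consist of its elements that have no factor $CaC$.

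A refinement replaces some occurrences of $C$ by $aa$. This cannot create a factor $CaC$, so $L$ is downward-closed. It is defined by the following FO conditions:

- both interfaces are empty;
- each event is concurrent with at most one other event;
- there is no chain $p<q<r$ of immediate successors in which $p$ and $r$ each have a concurrent event and $q$ has none.

Let $X$ accept $L$. Since all powers of $C$ are accepted, (1) and the pigeonhole principle give a cell $x$ on an accepting path with $x\in d(x,C^m)$ for some $m\ge1$.

The labels of paths from $x$ to $x$ form a regular, hence downward-closed, language. Thus $x\in d(x,a^{2m})$. If $X$ were strongly counter-free, we would have $x\in d(x,a)$, and so $x\in d(x,C^maC^m)$. Inserting this loop into the accepting path yields an accepted pomset with a factor $CaC$, a contradiction. ∎

## 5 Star-free expressions and decidability

### 5.1 A Schützenberger theorem for pomset languages

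Regular languages are not closed under complement [2], and downward closure does not preserve FO-definability [9]. We therefore evaluate expressions among all subsets of $\mathsf P$, as is done for formulas.

**Definition 20.** The *star-free* languages form the smallest class that contains $\{P\}$ for each starter or terminator $P\in\mathsf P$, including identities, and is closed under union, complement in $\mathsf P$, and the product
$$KK'=\{PQ\mid P\in K,\ Q\in K',\ T_P=S_Q\}.$$

The next result completes the proof of Theorem 1.

**Theorem 21.** *A language $L\subseteq\mathsf P$ is star-free if and only if it is FO-definable.*

*Proof.* (⇒) Singletons are FO-definable, and Boolean operations preserve definability. It remains to treat products.

Call a partition $P=Y\sqcup Z\sqcup Y'$ a *cut* if:

- $Z$ is an antichain, and every event of $Y$ precedes every event of $Y'$;
- no event of $Z$ precedes an event of $Y$ or follows an event of $Y'$;
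- $S_P\cap Y'=\emptyset$ and $T_P\cap Y=\emptyset$.

A cut gives a factorization $P=QR$. Here $Q$ is induced on $Y\cup Z$ with source $S_P$ and target $Z$, and $R$ is induced on $Z\cup Y'$ with source $Z$ and target $T_P$. By the definition of gluing, every factorization arises in this way.

A cut is definable from at most $k+1$ events. We name the elements of $Z$ and, if $Y'\ne\emptyset$, a minimal element $p$ of $Y'$. In that case $Y=\{q\notin Z\mid q<p\}$, and otherwise $Y=P-Z$.

To define $KK'$, take a disjunction over the size of $Z$ and over whether $Y'$ is empty. Quantify the parameters existentially and assert that they define a cut. Then relativize the formulas for $K$ and $K'$ to $Y\cup Z$ and $Z\cup Y'$. The target predicate of the first formula and the source predicate of the second are replaced by membership in $Z$.

(⇐) Let $\mathrm{St}$ and $\mathrm{Te}$ be the sets of non-identity starters and terminators in $\mathsf P$, and let $\mathrm{Id}$ be the set of identities. These finite sets are star-free, as are $\emptyset$ and $\mathsf P$.

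View the sparse decomposition of $P$ as a word $\mathrm{sp}(P)$ over $\Gamma=\mathrm{St}\cup\mathrm{Te}$, with $\mathrm{sp}(P)$ empty when $P$ is an identity. For $W\subseteq\Gamma^*$, put $\widehat W=\mathrm{sp}^{-1}(W)$. We claim that $\widehat W$ is star-free whenever the word language $W$ is.

The claim holds for single letters and for the empty word, and inverse images commute with Boolean operations. For products, note that $\mathrm{sp}(P)$ ends with a starter exactly when $P\in\mathsf P\,\mathrm{St}$. Indeed, if $P=QS$ with $S\in\mathrm{St}$, then $\mathrm{sp}(P)$ is obtained by appending $S$ to $\mathrm{sp}(Q)$, merging it with the last letter if that letter is a starter. The same reasoning applies to terminators and to first letters.

For composable $P$ and $Q$, the word $\mathrm{sp}(P)\,\mathrm{sp}(Q)$ is sparse exactly when one factor is empty or the two letters at the junction have different kinds. Hence
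$$\begin{aligned}
\widehat{WW'}={}&(\widehat W\cap\mathrm{Id})\,\widehat{W'}\ \cup\ \widehat W\,(\widehat{W'}\cap\mathrm{Id})\\
&\cup\ (\widehat W\cap\mathsf P\,\mathrm{St})(\widehat{W'}\cap\mathrm{Te}\,\mathsf P)\ \cup\ (\widehat W\cap\mathsf P\,\mathrm{Te})(\widehat{W'}\cap\mathrm{St}\,\mathsf P),
\end{aligned}$$
which proves the claim.

By Theorem 6, $L=\Phi^{-1}(J)$ for a functor $\Phi$ into an aperiodic category. Adjoin a new unit and a zero to the morphisms of this category, and let undefined composites be zero. The result is a finite aperiodic monoid, and $\Phi$ induces a monoid morphism from $\Gamma^*$ into it. Let $W$ be the preimage of $J$.

By Schützenberger's theorem [15], every word language recognized by a finite aperiodic monoid is star-free. So $W$ is star-free, and therefore so is $L=\widehat W\cup(L\cap\mathrm{Id})$. ∎

### 5.2 Deciding FO-definability

Effectiveness is another question raised in [9]. We assume that an HDA is given by listing its cells, with their types and their faces of codimension one.

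**Theorem 22.** *Deciding whether the language of a given HDA is FO-definable, or equivalently whether some counter-free HDA accepts it, is PSPACE-complete. The upper bound holds even when the alphabet and the dimension are part of the input.*

*Proof.* Deciding whether a deterministic word automaton accepts a star-free language is PSPACE-complete [4]. Word automata are one-dimensional HDA, so hardness follows.

For the upper bound, we adapt the usual algorithm for word automata. Let $X$ have $s$ cells and accept $L$. Take $k$ to be the largest size of the type of a cell, and put $m=2^{s^2}$. By Lemma 7 applied to $\mathrm{Tr}(X)$, each endomorphism monoid of $\mathrm{Syn}(L)$ has at most $m$ elements. Such a monoid is aperiodic exactly when it satisfies $z^{m+1}=z^m$.

By Theorem 6 and Lemma 7, $L$ is thus not FO-definable if and only if there are composable $Q,P,R$, with $S_P=T_P$, such that exactly one of $QP^mR$ and $QP^{m+1}R$ is accepted.

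Guess these three pomsets step by step, starting or terminating one event at a time. Store only their interfaces and the Boolean $s\times s$ matrices $\tau(Q)$, $\tau(P)$ and $\tau(R)$, which are updated using (1). Compute $\tau(P)^m$ by $s^2$ squarings, and test the two pomsets for acceptance. This uses nondeterministic polynomial space. The result follows from Savitch's theorem and the closure of PSPACE under complement. ∎

## 6 Conclusion and future work

Together with [5] and [9], Theorem 1 carries all five descriptions of the FO-definable word languages over to HDA languages. The counter-free HDA is obtained by a canonical saturation, which also respects every variety of finite groups.

Two questions remain. First, Proposition 19 shows that strongly counter-free HDA miss some downward-closed FO-definable languages, and we know no algebraic or logical description of those they accept. Second, our star-free expressions may have subexpressions that are not downward-closed. It would be interesting to generate the languages of counter-free HDA using only operations that stay within this class.
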